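\documentclass[12pt,reqno]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\let\div\relax
\DeclareMathOperator{\div}{div}
\numberwithin{equation}{section}

\title[A short construction of 2D self-similar solutions]{A short
construction of forward self-similar solutions to the 2D Navier--Stokes
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and pointwise decay of large
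self-similar solutions to the 2D Navier--Stokes equations, a theorem of
Albritton, Guillod, Korobkov, and Ren and of Gui, Liu, and Xie. The initial
velocity need only be bounded on the unit circle.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns those solutions of the planar Navier--Stokes equations
\begin{equation}\label{eq:NS}\tag{NS}
  \p_t u+u\cdot\nabla u+\nabla p=\Delta u,\qquad \div u=0
  \qquad\text{in }\R^2\times(0,\infty)
\end{equation}
which are \emph{forward self-similar}, meaning that
\begin{equation}\label{eq:ss}
  u(x,t)=\frac1{\sqrt t}\,U\Big(\frac x{\sqrt t}\Big),\qquad
  p(x,t)=\frac1t\,P\Big(\frac x{\sqrt t}\Big).
\end{equation}
In the variable $y=x/\sqrt t$, the system \eqref{eq:NS} turns into the
\emph{Leray equations}
\begin{equation}\label{eq:Leray}
  -\Delta U-\frac12(U+y\cdot\nabla U)+U\cdot\nabla U+\nabla P=0,
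  \qquad \div U=0 .
\end{equation}
The initial velocity $u_0$ has to be $-1$--homogeneous. When it is
continuous away from the origin, it prescribes the far field of the profile:
\begin{equation}\label{eq:BC}
  U(y)=u_0(y)+o(|y|^{-1})\qquad\text{as }|y|\to\infty .
\end{equation}

Jia and \v{S}ver\'ak \cite{JS} solved the corresponding 3D problem for data
of any size, starting from local energy estimates. That starting point is
missing in the plane, where $|x|^{-1}$ is not locally square integrable. The
2D problem was solved for H\"older continuous data by Albritton, Guillod,
Korobkov, and Ren \cite{AGKR} and, independently, by Gui, Liu, and
Xie \cite{GLX}. In both proofs, most of the work lies in passing from a bound
on $\int|\nabla U|^2$ to pointwise decay of $U$. We show that this passage
can be made with Duhamel's formula and the inequalities of H\"older and
Gagliardo--Nirenberg.

\subsection{Main result}

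\begin{theorem}\label{thm:main}
Let $u_0$ be a $-1$--homogeneous divergence-free vector field on $\R^2$ with
$M:=\|u_0\|_{L^\infty(S_1)}<\infty$. Then \eqref{eq:NS} has a self-similar
solution whose profile $(U,P)$ is smooth and obeys
\begin{equation}\label{eq:main}
  |U(y)-(e^\Delta u_0)(y)|\le C(M)\jp y^{-2},\qquad y\in\R^2 .
\end{equation}
As $t\to0^+$, we have $u(\cdot,t)\to u_0$ in $L^q_{\rm loc}(\R^2)$ for
$1\le q<2$. If $u_0$ is continuous on $\R^2\setminus\{0\}$, the convergence
is locally uniform there and \eqref{eq:BC} holds.
\end{theorem}

The constant $C(M)$ increases with $M$, and $M\le\|u_0\|_{C^\alpha(S_1)}$.
Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{AGKR}, which assumes
$u_0|_{S_1}\in C^\alpha$ with $0<\alpha<1$ and has
$C(\alpha,\|u_0\|_{C^\alpha(S_1)})\jp y^{-1-\alpha}$ on the right of
\eqref{eq:main}. As in \cite{AGKR,GLX}, the condition $\div u_0=0$ is meant
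in distributions on the whole plane. This is necessary for $u_0$ to be a
limit of divergence-free fields.

\subsection{Strategy}

We write $U=e^\Delta u_0+V$ and find $V$ by the Leray--Schauder theorem. The
\emph{a priori} estimate consists in bounding the following quantities, one
after another, in terms of $M$:
\[
  \|\nabla U\|_{L^2}\ \longrightarrow\ \|U\|_{L^8}\ \longrightarrow\
  \sup\,\jp y^{1/8}|V|\ \longrightarrow\ \sup\,\jp y^{2}|V| .
\]
The first bound is the energy identity. Once it is known, the term
$U\cdot\nabla U$ is effectively linear in $U$, and Duhamel's formula and
interpolation give the sublinear inequality
$\|U\|_{L^8}\lesssim M+M\|U\|_{L^8}^{1/4}$.

The middle arrow is the main point. For a self-similar force, the time
integral in Duhamel's formula is an average along rays: the value of the
force profile at a point $z$ acts at time $s^2$ at the position $sz$.
Whatever $z$ may be, the set of $s\in(0,1)$ for which $sz$ lies within unit
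distance of a far-away point $y$ has measure $O(1/|y|)$. For this reason an
\emph{unweighted} Lebesgue norm of $U\otimes U$ already yields a power rate
of decay for $V$ (Lemma~\ref{lem:ray}). The rate is small, but any positive
rate suffices, because the quadratic nonlinearity doubles it at each
iteration.

\subsection{Comparison with existing literature}

\subsubsection{The earlier 2D proofs}
After bounding the Dirichlet integral, the authors of \cite{AGKR} use Hardy
space estimates for the pressure, a maximum principle for a Bernoulli
function, a vorticity estimate, and weighted Calder\'on--Zygmund theory. They
then obtain pointwise decay from a local energy estimate and the
$\varepsilon$-regularity theorem of \cite{JS}.

The proof in \cite{GLX} is by energy methods. One truncates $e^\Delta u_0$ to
make it small, tests with a multiplier of the form $|V|^{q-2}V$, $1<q<2$, and
obtains pointwise decay from $H^1$ and $H^2$ estimates for $|y|V$. This leads
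to \eqref{eq:main} for H\"older data, with a constant depending on the
H\"older norm, and to further decay estimates which we do not address. The
sequel \cite{GLX2} constructs discretely self-similar solutions for data in
$L^2_{\rm loc}(\R^2\setminus\{0\})$, with Lebesgue norm bounds in place of
\eqref{eq:main}. It also passes through weighted energy estimates, a
technique developed for self-similar profiles by Lai, Miao, and Zheng
\cite{LMZ} and used as well by Hou and Song \cite{HS}.

Our proof needs none of these intermediate estimates. It uses no quantitative
bound on the pressure or on $\nabla^2U$.

\subsubsection{What is borrowed}
The fixed point scheme in a weighted supremum norm follows \cite{JS,AGKR}.
The bound on the Dirichlet integral (Lemma~\ref{lem:Dirichlet}) is due to
\cite{AGKR,GLX}. The idea of upgrading it to a Lebesgue norm through a
sublinear Gagliardo--Nirenberg estimate comes from \cite{GLX,GLX2};
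Proposition~\ref{prop:L8} carries it out with Duhamel's formula instead of
the multiplier $|V|^{q-2}V$. Lemma~\ref{lem:keep} is an estimate of a
familiar type, see \cite{Br,JS}, and its case $\beta=2$ is essentially
\cite[Lemma~3.1]{AGKR}. Such estimates serve in \cite{LMZ,GLX,HS} to improve
a rate of decay that is already known. The new ingredient, to our knowledge,
is the use of Lemma~\ref{lem:ray} to create the first rate of decay.

All these statements are proved below. Apart from basic facts about the heat
equation and interior $H^k$ regularity for the Laplacian, we quote only the
Leray--Schauder theorem and the Gagliardo--Nirenberg inequality
\eqref{eq:GN}.

\subsection{Notations}

The unit circle is $S_1$, and $\jp y=(1+|y|^2)^{1/2}$. We abbreviate
\[
  \|f\|_q:=\|f\|_{L^q(\R^2)},\qquad
  [f]_\beta:=\sup_{y\in\R^2}\jp y^\beta|f(y)| .
\]
Constants implied by $\lesssim$ are absolute unless a subscript says
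otherwise. The symbol $C(M)$ stands for any quantity $C(1+M)^N$ with absolute
$C,N>0$. For matrix fields, $(U\otimes W)_{jk}=U_jW_k$ and
$(\div F)_j=\sum_k\p_kF_{jk}$. The heat kernel is
$G_\tau(x)=(4\pi\tau)^{-1}e^{-|x|^2/(4\tau)}$, and
$\PP=\mathrm{Id}-\nabla\Delta^{-1}\div$ is the orthogonal projection of $L^2$
onto divergence-free fields.

\section{Functional set-up}

Put $a:=e^\Delta u_0$. This field is smooth and divergence free, and
$(e^{t\Delta}u_0)(x)=t^{-1/2}a(x/\sqrt t)$ by homogeneity. Since
$|u_0(z)|\le M/|z|$ and $\jp y\le\jp{y-z}+|z|$,
\begin{equation}\label{eq:a}
  [a]_1\le M\sup_y\int_{\R^2}G_1(y-z)\Big(\frac{\jp{y-z}}{|z|}+1\Big)dz
  \lesssim M ,
\end{equation}
where the last step uses $|z|^{-1}\in L^1+L^\infty$.

For a continuous matrix field $F$ with $[F]_2<\infty$, we define
\begin{equation}\label{eq:T}
  \T F:=-\int_0^1e^{(1-t)\Delta}\,\PP\div f(\cdot,t)\,dt,
  \qquad f(x,t):=\frac1t\,F\Big(\frac x{\sqrt t}\Big).
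\end{equation}
The integrand has $L^2$ norm at most $(1-t)^{-1/2}t^{-1/2}\|F\|_2$, so the
integral converges in $L^2$. On the Banach space
\[
  X:=\{V\in C(\R^2;\R^2):[V]_1<\infty\}
\]
with norm $[\,\cdot\,]_1$, we set
$\K V:=\T\big((a+V)\otimes(a+V)\big)$ and study the equations
\begin{equation}\label{eq:fixed}
  V=\lambda\K V,\qquad 0\le\lambda\le1 .
\end{equation}
Two facts about them are needed.

\begin{proposition}\label{prop:K}
The operator $\K$ maps $X$ continuously into itself and takes bounded sets to
relatively compact sets. In addition, $[\K V]_2<\infty$ for all $V\in X$.
\end{proposition}

\begin{proposition}\label{prop:apriori}
Every solution $V\in X$ of \eqref{eq:fixed} satisfies $[V]_2\le C(M)$.
\end{proposition}

The first is the subject of Section~\ref{sec:K}, and the second of
Sections~\ref{sec:apriori} and~\ref{sec:bootstrap}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
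The Leray--Schauder theorem \cite[Theorem~11.3]{GT} states that a continuous
compact map $\K$ of a Banach space into itself has a fixed point, provided
the solutions of \eqref{eq:fixed} form a bounded set. The two propositions
therefore give $V=\K V$ with $[V]_2\le C(M)$, which is \eqref{eq:main} for
$U=a+V$. By Lemma~\ref{lem:equation} below, $U$ and an associated pressure
$P$ are smooth and solve \eqref{eq:Leray}, so \eqref{eq:ss} solves
\eqref{eq:NS}.

Rescaling \eqref{eq:main} gives
\[
  |u(x,t)-(e^{t\Delta}u_0)(x)|\le C(M)\frac{\sqrt t}{t+|x|^2}.
\]
As $t\to0^+$, the right side tends to zero in $L^q(\R^2)$ for $1<q<2$, and
uniformly away from the origin. For these $q$ we have $u_0\in L^q+L^4$. Hence
$e^{t\Delta}u_0\to u_0$ in $L^q_{\rm loc}(\R^2)$, and also locally uniformly
on $\R^2\setminus\{0\}$ if $u_0$ is continuous there. Finally, uniform
convergence of $u(\cdot,t)$ to $u_0$ on $S_1$ is \eqref{eq:BC}, as one sees
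by taking $x=y/|y|$ and $t=|y|^{-2}$.
\end{proof}

\section{Properties of \texorpdfstring{$\T$ and $\K$}{T and K}}\label{sec:K}

The identity
$|\xi|^{-2}e^{-\tau|\xi|^2}=\int_\tau^\infty e^{-\sigma|\xi|^2}d\sigma$
shows that $(e^{\tau\Delta}\PP\div f)_i=\sum_{j,k}H_\tau^{ijk}*f_{jk}$, where
\[
  H_\tau^{ijk}=\delta_{ij}\,\p_kG_\tau
  +\int_\tau^\infty\p_i\p_j\p_kG_\sigma\,d\sigma .
\]
From $|\nabla^nG_\sigma(x)|\lesssim_n(|x|^2+\sigma)^{-1-n/2}$ we recover the
classical Oseen kernel bound
\begin{equation}\label{eq:H}
  |H_\tau(x)|\lesssim(|x|+\sqrt\tau)^{-3}.
\end{equation}
By scaling,
\begin{equation}\label{eq:int}
  \int_{\R^2}(|x|+\sqrt\tau)^{-m}dx=c_m\,\tau^{1-m/2}\qquad(m>2).
\end{equation}
In particular, $\|H_\tau\|_1\lesssim\tau^{-1/2}$ and
$\|H_\tau\|_{4/3}\lesssim\tau^{-3/4}$. With indices suppressed, \eqref{eq:T}
reads
\begin{equation}\label{eq:Tkernel}
  \T F(y)=-\int_0^1\!\!\int_{\R^2}H_{1-t}(y-x)\,f(x,t)\,dx\,dt .
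\end{equation}
In the next two lemmas $F$ is as in \eqref{eq:T}. The proof of the first also
shows that \eqref{eq:Tkernel} converges absolutely for every $y$.

\begin{lemma}[Decay from integrability]\label{lem:ray}
We have $[\T F]_{1/8}\lesssim\|F\|_4$.
\end{lemma}

\begin{proof}
Fix $y$ and substitute $t=s^2$, $x=sz$ in \eqref{eq:Tkernel}. By \eqref{eq:H}
and $1-s^2\ge1-s$,
\begin{equation}\label{eq:rho}
  |\T F(y)|\lesssim\int_0^1\!\!\int_{\R^2}s\,\rho^{-3}\,|F(z)|\,dz\,ds,
  \qquad \rho:=|y-sz|+\sqrt{1-s}.
\end{equation}
We claim that
\begin{equation}\label{eq:ray}
  \int_0^1\rho^{-1/2}\,ds\lesssim\jp y^{-1/2}\qquad\text{for all }z\in\R^2 .
\end{equation}
For $|y|\le1$ this follows from $\rho\ge\sqrt{1-s}$, so let $|y|>1$. If
$|z|\le|y|/2$, then $\rho\ge|y|/2$. Otherwise, with $s_0=|y|/|z|$,
\[
  \rho\ge\big||y|-s|z|\big|=|z|\,|s-s_0|\ge\tfrac12|y|\,|s-s_0| ,
\]
and $\int_0^1|s-s_0|^{-1/2}ds\le4$. This proves \eqref{eq:ray}.

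Now write the integrand in \eqref{eq:rho} as
$(\rho^{-1/8}|F|)\cdot(s\rho^{-23/8})$. H\"older's inequality gives
\[
  |\T F(y)|\lesssim
  \Big(\int_{\R^2}|F(z)|^4\int_0^1\rho^{-1/2}\,ds\,dz\Big)^{1/4}
  \Big(\int_0^1s^{4/3}\int_{\R^2}\rho^{-23/6}\,dz\,ds\Big)^{3/4}.
\]
The first factor is $\lesssim\jp y^{-1/8}\|F\|_4$ by \eqref{eq:ray}. By
\eqref{eq:int}, the double integral in the second factor equals
$c_{23/6}\int_0^1s^{-2/3}(1-s)^{-11/12}ds$, which is finite.
\end{proof}

\begin{lemma}[Decay is preserved]\label{lem:keep}
For $0<\beta\le2$, we have $[\T F]_\beta\lesssim_\beta[F]_\beta+\|F\|_4$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ray} takes care of $|y|\le1$, so let $|y|>1$. Observe that
\[
  |f(x,t)|\le[F]_\beta\,t^{\gamma/2-1}|x|^{-\gamma}
  \qquad\text{for }0<\gamma\le\beta .
\]
In the part of \eqref{eq:Tkernel} where $|x|>|y|/2$, we take $\gamma=\beta$
and use the bound for $\|H_{1-t}\|_1$. Where $|x|\le|y|/2$, we take
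$\gamma=\beta/2$ and use $|H_{1-t}(y-x)|\lesssim|y|^{-3}$. Thus
\[
  |\T F(y)|\lesssim[F]_\beta\int_0^1
  \Big(|y|^{-\beta}\,t^{\beta/2-1}(1-t)^{-1/2}
  +|y|^{-1-\beta/2}\,t^{\beta/4-1}\Big)dt .
\]
Both terms are integrable in $t$, and $1+\beta/2\ge\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
For $U,W\in X$, the field $F=U\otimes W$ satisfies
$\|F\|_4\lesssim[F]_2\le[U]_1[W]_1$. By Lemma~\ref{lem:keep},
\begin{equation}\label{eq:bilinear}
  [\T(U\otimes W)]_2\lesssim[U]_1[W]_1 .
\end{equation}
Next, since $\|f(\cdot,t)\|_4=t^{-3/4}\|F\|_4$,
\[
  \sup_y|\T F(y+h)-\T F(y)|\le\|F\|_4
  \int_0^1\|H_{1-t}(\cdot+h)-H_{1-t}\|_{4/3}\,t^{-3/4}\,dt .
\]
The integrand is $\lesssim(1-t)^{-3/4}t^{-3/4}$ and tends to zero as $h\to0$
for each $t$. So the integral tends to zero by dominated convergence.

These two estimates and \eqref{eq:a} show that $\K$ maps $X$ into $X$, and
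continuity follows from \eqref{eq:bilinear} by bilinearity. They also show
that the image of a bounded set is equicontinuous and bounded in
$[\,\cdot\,]_2$. By the Arzel\`a--Ascoli theorem, each sequence in the image
has a locally uniformly convergent subsequence. The bound in $[\,\cdot\,]_2$
makes this subsequence converge in $[\,\cdot\,]_1$.
\end{proof}

\section{A priori estimates for the Leray equation}\label{sec:apriori}

From here on, $V\in X$ is a solution of \eqref{eq:fixed} and $U=a+V$.
Proposition~\ref{prop:K} tells us that $[V]_2$ is finite, though not how
large it is. This section establishes the following bound.

\begin{proposition}\label{prop:L8}
We have $\|U\|_8\lesssim M+M^{4/3}$.
\end{proposition}

We first record the equation for $U$ and its energy estimate.

\begin{lemma}[The profile equation]\label{lem:equation}
Let $P:=\lambda(-\Delta)^{-1}\div\div(U\otimes U)$. Then $P\in L^2(\R^2)$,
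both $U$ and $P$ are smooth, and
\begin{equation}\label{eq:lambda}
  -\Delta U-\frac12(U+y\cdot\nabla U)+\lambda\div(U\otimes U)+\nabla P=0,
  \qquad\div U=0 .
\end{equation}
\end{lemma}

\begin{proof}
As $U\otimes U\in L^2$, Plancherel's theorem gives $P\in L^2$. Define $(u,p)$
by \eqref{eq:ss}. For $F=U\otimes U$, the field $f$ in \eqref{eq:T} is
$u\otimes u$, and it belongs to $L^1_{\rm loc}([0,\infty);L^2)$. Equation
\eqref{eq:fixed} says that
\[
  u(t)=e^{t\Delta}u_0
  -\lambda\int_0^te^{(t-\tau)\Delta}\,\PP\div(u\otimes u)(\tau)\,d\tau
\]
at $t=1$, and by scaling the same holds for all $t>0$. Therefore $\div u=0$
and $\p_tu-\Delta u+\lambda\div(u\otimes u)+\nabla p=0$ in distributions. In
terms of the profile, this is \eqref{eq:lambda}.

To see that the solution is smooth, write
\[
  -\Delta P=\lambda\div\div(U\otimes U),\qquad
  \Delta U=\div\big(\lambda U\otimes U-\tfrac12U\otimes y\big)
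  +\nabla P+\tfrac12U .
\]
Suppose that $U\in H^k_{\rm loc}$, as is the case for $k=0$. Since $U$ is
bounded, $U\otimes U\in H^k_{\rm loc}$. The first equation gives
$P\in H^k_{\rm loc}$, and then the second gives $U\in H^{k+1}_{\rm loc}$. We
conclude by induction.
\end{proof}

\begin{lemma}[The Dirichlet integral]\label{lem:Dirichlet}
We have $\|\nabla U\|_2+\|\nabla V\|_2\lesssim M$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi\ge0$ with $\chi=1$ for $|y|\le1$ and $\chi=0$ for
$|y|\ge2$, and let $\chi_R=\chi(\cdot/R)$. In two dimensions,
$(U+y\cdot\nabla U)\cdot U=\frac12\div(y|U|^2)$. Multiplying
\eqref{eq:lambda} by $\chi_RU$ and integrating by parts, we find
\[
  \int|\nabla U|^2\chi_R
  =-\frac14\int|U|^2\,y\cdot\nabla\chi_R+\frac12\int|U|^2\Delta\chi_R
  +\int\Big(\frac\lambda2|U|^2+P\Big)U\cdot\nabla\chi_R .
\]
The integrands on the right are supported in $R\le|y|\le2R$, where
$|U|\lesssim(M+[V]_2/R)/R$ by \eqref{eq:a}. Hence the first term is
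$\lesssim(M+[V]_2/R)^2$. As $R\to\infty$ with $V$ fixed, the second term is
$O(R^{-2})$. The third is $O(R^{-1})$, because $\frac\lambda2|U|^2+P\in L^2$
and $\|U\cdot\nabla\chi_R\|_2=O(R^{-1})$. In the limit we obtain
$\|\nabla U\|_2\lesssim M$.

This applies in particular to the solution $V=0$ of \eqref{eq:fixed} with
$\lambda=0$. Thus $\|\nabla a\|_2\lesssim M$ as well, and the bound for
$\nabla V=\nabla U-\nabla a$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L8}]
Take $F=U\otimes U$ in \eqref{eq:T}. Since $\div U=0$, we have
$\div f=t^{-3/2}(U\cdot\nabla U)(x/\sqrt t)$. By H\"older's inequality and
Lemma~\ref{lem:Dirichlet},
\[
  \|\div f(\cdot,t)\|_{8/5}=t^{-7/8}\|U\cdot\nabla U\|_{8/5}
  \lesssim t^{-7/8}M\|U\|_8 .
\]
Young's convolution inequality gives
$\|\PP e^{\tau\Delta}g\|_2\le\|G_\tau\|_{8/7}\|g\|_{8/5}
\lesssim\tau^{-1/8}\|g\|_{8/5}$. As $V=\lambda\T F$, it follows that
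\[
  \|V\|_2\lesssim M\|U\|_8\int_0^1(1-t)^{-1/8}\,t^{-7/8}\,dt
  \lesssim M\|U\|_8 .
\]
We insert this and Lemma~\ref{lem:Dirichlet} into the Gagliardo--Nirenberg
inequality \cite{Ni}
\begin{equation}\label{eq:GN}
  \|V\|_8\lesssim\|V\|_2^{1/4}\|\nabla V\|_2^{3/4},\qquad V\in H^1(\R^2).
\end{equation}
Together with \eqref{eq:a}, this yields
\[
  \|U\|_8\le\|a\|_8+\|V\|_8\lesssim M+M\|U\|_8^{1/4}.
\]
The norm $\|U\|_8$ is finite because $U\in X$, so the last term can be
absorbed at the cost of a multiple of $M^{4/3}$.
\end{proof}

\section{Bootstrapping the decay}\label{sec:bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
We have $V=\lambda\T(U\otimes U)$, and
$\|U\otimes U\|_4=\|U\|_8^2\le C(M)$ by Proposition~\ref{prop:L8}.
Lemma~\ref{lem:ray} then gives
\[
  [V]_{1/8}\le C(M).
\]
For $0<\beta\le1$, estimate \eqref{eq:a} implies
$[U\otimes U]_{2\beta}=[U]_\beta^2\lesssim(M+[V]_\beta)^2$. Hence, by
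Lemma~\ref{lem:keep},
\[
  [V]_{2\beta}\lesssim_\beta(M+[V]_\beta)^2+C(M).
\]
Taking $\beta=\frac18,\frac14,\frac12,1$ in turn, we arrive at
$[V]_2\le C(M)$.
\end{proof}

\end{document}
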